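\documentclass[11pt]{amsart}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\jj}{\mathsf j}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{\mathrm{SL}}

\title[Symplectic curvature flow on torus bundles]
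{Existence and Convergence of Symplectic Curvature Flow on Torus Bundles over Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first reduce the symplectic curvature flow on a $T^2$-bundle over a closed surface, for invariant almost K\"ahler structures with pseudoholomorphic fibres, to a system on the base. We then show that Perelman's entropy is monotone along this system, and deduce that the flow exists as long as its cohomology class remains symplectic. This confirms a conjecture of Streets--Tian for these structures, with no smallness or homogeneity assumption. When the base is a torus, the curvature is $O(1/t)$. If in addition the monodromy is finite, the flow converges exponentially to a flat K\"ahler structure.
\end{abstract}

\maketitle

\section{Introduction}

Every symplectic manifold $(M,\omega)$ has compatible almost complex structures $J$. Each of them defines an almost K\"ahler metric $G=\omega(\cdot,J\cdot)$, which is K\"ahler exactly when $J$ is parallel for the Levi-Civita connection $D$.

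Streets--Tian \cite{ST} extended the K\"ahler--Ricci flow to almost K\"ahler structures. Their symplectic curvature flow (SCF for short) can be written in terms of $\omega$ and $G$ as
\begin{equation}\label{eq:SCF}
 \partial_t\omega=-P,\qquad
 \partial_tG=-2\Ric+\tfrac12B^1-B^2 .
\end{equation}
Here $P$ is the Chern--Ricci form, normalized to be twice the Ricci form in the K\"ahler case, and
\[
 B^1(X,Y)=\langle D_XJ,D_YJ\rangle,\qquad
 B^2(X,Y)=\sum_A\langle (D_{e_A}J)X,(D_{e_A}J)Y\rangle
\]
for an orthonormal frame $e_A$. On a closed manifold there is a unique solution on a maximal interval $[0,T)$ \cite[Theorem 1.6]{ST}. The class $[P]$ is a fixed multiple of $c_1(M)$, so
\[
 T\leq T^*:=\sup\{t:\ [\omega_0]-s[P]\text{ contains a symplectic form for all }s\in[0,t]\}.
\]
Streets--Tian conjectured that $T=T^*$.

The model for this conjecture is the theorem of Tian--Zhang on the K\"ahler--Ricci flow \cite{TZ}. For non-integrable $J$, Pook \cite{Pook} verified it on several locally homogeneous examples, and the homogeneous theory was developed by Lauret \cite{Lauret} and Lauret--Will \cite{LW}. Smith \cite{Smith} studied stability near K\"ahler--Einstein structures. Evolution equations for the torsion, and static solutions, were investigated by Kelleher \cite{Kelleher} and Ball \cite{Ball}. To our knowledge, the existence time has not been determined for a class of data that is far from both K\"ahler and locally homogeneous structures.

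We consider such a class in dimension four. Let $M\to\Sigma$ be a $T^2$-bundle with structure group $T^2\rtimes\SL(2,\mathbb Z)$ over a closed connected oriented surface. By its \emph{monodromy} we mean the induced homomorphism $\pi_1(\Sigma)\to\SL(2,\mathbb Z)$. We call an almost K\"ahler structure on $M$ \emph{fibred} if it is invariant under the local action of $T^2$ by translations and the fibres are $J$-holomorphic.

Fibred structures exist exactly when the bundle is flat, that is, when its Euler class is torsion. By a theorem of Kahn \cite{Kahn}, this is also the condition for $M$ to carry a symplectic form that restricts to the standard form on the fibres. Examples include $T^4$, the Kodaira--Thurston manifold, quotients of $\mathrm{Sol}^3\times\mathbb R$, and bundles with arbitrary monodromy over surfaces of higher genus.

A fibred structure is described by a metric $g$ on $\Sigma$ and the modulus $\tau$ of the fibres. The latter is an equivariant map from the universal cover of $\Sigma$ to the hyperbolic plane $(\HH,h)$. Both $g$ and $\tau$ are arbitrary, and $J$ is integrable only when $\tau$ is holomorphic. Let $K$ be the Gauss curvature of $g$, let $E=\frac12|d\tau|^2$, and let $\jj$ be the Jacobian determinant of $\tau$. We will see that \eqref{eq:SCF} becomes
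\begin{equation}\label{eq:reduced}
 \partial_tg=-2Kg+Z,\qquad \partial_t\tau=\Delta\tau,\qquad
 Z:=\tau^*h-(E-\jj)g,
\end{equation}
where $\Delta\tau$ is the tension field. We write $A(t)$ for the area of $(\Sigma,g(t))$.

Our main result is the conjecture of Streets--Tian for fibred structures.

\begin{theorem}\label{thm:main}
The SCF starting from any fibred almost K\"ahler structure remains fibred, and $T=T^*$. It satisfies
\begin{equation}\label{eq:DJ}
 |DJ|^2\leq\frac{32}{3t}\qquad\text{on }M\times(0,T).
\end{equation}
More precisely:

i) If $\Sigma$ has positive genus, then $T=\infty$.

ii) If $\Sigma=S^2$, then $T=A(0)/8\pi$. As $t\to T$, the surfaces $(\Sigma,(T-t)^{-1}g(t))$ converge in the smooth Cheeger--Gromov sense to the round sphere of area $8\pi$, and $\tau(t)$ converges uniformly to a constant.
\end{theorem}

Without the term $-(E-\jj)g$, the system \eqref{eq:reduced} would be the Ricci flow of $G$. Equivalently, it would be the Ricci flow coupled with the harmonic map flow, studied by List \cite{List}, Lott \cite{Lott} and M\"uller \cite{Muller}. The closest analytic precedents for our results are the theorems of Lott--Sesum \cite{LS} and Buzano--Rupflin \cite{BR} on such flows over surfaces.

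The extra term equals $-\frac14|DJ|^2g$. Because of it, $Z$ has no sign, and the evolution of the scalar curvature contains third derivatives of $\tau$. The usual minimum principle for scalar curvature is therefore unavailable. We use instead a quadratic damping term in the Bochner formula for $E$, see Lemma~\ref{lem:bochner}. This term is strong enough to absorb the error that $Z$ creates in Perelman's formulas \cite{Perelman}, and so his functionals remain monotone, see Theorem~\ref{thm:monotone}. The resulting non-collapsing leaves the round sphere as the only singularity model for the base.

When $\Sigma$ is a torus, the same monotonicity forces $K\dd A$ to tend to zero in a weak, scale-invariant sense, see Corollary~\ref{cor:weak}. Combining this with derivative estimates gives our second result.

\begin{theorem}\label{thm:torus}
Suppose that $\Sigma$ is a torus, and let $(\omega_t,J_t)$ be the solution in Theorem~\ref{thm:main}.

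i) There is a constant $C$ such that $|\Rm(G_t)|\leq C/t$ for all $t>0$.

ii) If the monodromy has finite image, then $(\omega_t,J_t)$ converges to a flat K\"ahler structure, exponentially in every $C^k$-norm.
\end{theorem}

The fibred hypothesis is used throughout, and we do not settle the conjecture for general almost K\"ahler four-manifolds.

Section~\ref{sec:prelim} derives \eqref{eq:reduced} and its pointwise estimates. Section~\ref{sec:entropy} treats the entropy functionals. Sections~\ref{sec:main} and~\ref{sec:torus} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:torus}.

\section{Preliminaries}\label{sec:prelim}

We take $\HH=\{x+\sqrt{-1}y:y>0\}$ with $h=y^{-2}(dx^2+dy^2)$. The symbols $\nabla$, $\Delta$ and $\dd A$ refer to the metric $g$ on $\Sigma$.

\subsection{Fibred structures and the reduced flow}

Let $(\omega,J)$ be fibred, and let $X_1,X_2$ be the local generators of the translations. By Cartan's formula, the forms $\iota_{X_a}\omega$ are closed and $\omega(X_1,X_2)$ is constant. This constant is non-zero because the fibres are $J$-holomorphic. After ordering $X_1,X_2$ and scaling $\omega$, we may assume that it equals $1$.

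There are then local fibre coordinates with $dv_1=-\iota_{X_2}\omega$ and $dv_2=\iota_{X_1}\omega$, and their transition maps are constant affine maps. The form $\omega-dv_1\wedge dv_2$ is pulled back from $\Sigma$. Since $J$ preserves the vertical bundle and its $\omega$-orthogonal complement,
\begin{equation}\label{eq:normal}
 \omega=\dd A+dv_1\wedge dv_2,\qquad G=g+H,\qquad
 H=\frac{|dv_1+\tau\,dv_2|^2}{\operatorname{Im}\tau}.
\end{equation}
Here $g$ is a metric on $\Sigma$, and $\tau=x+\sqrt{-1}y$ is a section of the flat $\HH$-bundle defined by the monodromy. Conversely, on a flat bundle every pair $(g,\tau)$ defines a fibred structure by \eqref{eq:normal}.

The quantities $\tau^*h$, $E$ and $\jj$ are globally defined on $\Sigma$. The eigenvalues of $\tau^*h$ have sum $2E$ and product $\jj^2$. Hence $|\jj|\leq E$, and the trace-free part $Z^\circ=\tau^*h-Eg$ of $Z$ has eigenvalues $\pm\sqrt{E^2-\jj^2}$. It follows that
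\begin{equation}\label{eq:Z}
 Z=Z^\circ+\jj g,\qquad |Z|^2=2E^2,\qquad
 \langle Z,\tau^*h\rangle=2(E^2-\jj^2)+2\jj E.
\end{equation}

\begin{proposition}\label{prop:reduction}
For the structure \eqref{eq:normal},
\begin{equation}\label{eq:tensors}
 P=(2K-\jj)\dd A,\qquad \tfrac12B^1-B^2=-(E-\jj)g,\qquad |DJ|^2=4(E-\jj).
\end{equation}
If $(g,\tau)$ solves \eqref{eq:reduced}, then \eqref{eq:normal} solves \eqref{eq:SCF}.
\end{proposition}

\begin{proof}
Let $e^0,e^1$ be an oriented orthonormal coframe of $g$, and set
\[
 e^2=y^{-1/2}(dv_1+x\,dv_2),\qquad e^3=y^{1/2}dv_2,\qquad
 \alpha=\frac{dx}y=\alpha_ke^k,\qquad \beta=\frac{dy}y=\beta_ke^k,
\]
with $k\in\{0,1\}$. Then $\omega=e^0\wedge e^1+e^2\wedge e^3$, $\tau^*h=\alpha^2+\beta^2$, and $d\alpha=\alpha\wedge\beta=\jj\dd A$. Also,
\[
 de^2=-\tfrac12\beta\wedge e^2+\alpha\wedge e^3,\qquad
 de^3=\tfrac12\beta\wedge e^3 .
\]
Put $\theta_{AB}=\langle De_A,e_B\rangle$. The structure equations $de^A=\theta_{AB}\wedge e^B$ show that $\theta_{01}$ is the connection form of $g$, and that
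\begin{equation}\label{eq:connection}
 \theta_{23}=\tfrac12\alpha,\qquad
 \theta_{k2}=\tfrac12(-\beta_ke^2+\alpha_ke^3),\qquad
 \theta_{k3}=\tfrac12(\alpha_ke^2+\beta_ke^3).
\end{equation}
The Chern connection is $D+\frac12(DJ)J$. Since $D_XJ$ is skew-symmetric, this connection has the same entries $\theta_{01}$ and $\theta_{23}$ as $D$. Therefore
\[
 P=-2d(\theta_{01}+\theta_{23})=(2K-\jj)\dd A.
\]

Next, $(D_XJ)e_0=\mu(X)e_2+\nu(X)e_3$, where
\begin{align*}
 \mu&=\theta_{03}+\theta_{12}
 =\tfrac12\bigl((\alpha_0-\beta_1)e^2+(\alpha_1+\beta_0)e^3\bigr),\\
 \nu&=\theta_{13}-\theta_{02}
 =\tfrac12\bigl((\alpha_1+\beta_0)e^2-(\alpha_0-\beta_1)e^3\bigr).
\end{align*}
Thus $\mu^2+\nu^2=\frac12(E-\jj)H$. In dimension four, a skew-symmetric endomorphism that anticommutes with $J$ is a multiple of an orthogonal map. Hence
\[
 |(D_XJ)Y|^2=\tfrac12(E-\jj)H(X,X)|Y|^2 .
\]
Taking traces gives $B^1=2(E-\jj)H$ and $B^2=(E-\jj)G$. This proves \eqref{eq:tensors}.

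Regard $H$ as a matrix in the coordinates $v_a$. Since $\det H=1$, the Ricci tensor of $G$ has no mixed part, and its horizontal and vertical parts are
\[
 Kg-\tfrac14\tr(H^{-1}dH\otimes H^{-1}dH)=Kg-\tfrac12\tau^*h,
 \qquad
 -\tfrac12\Bigl(\Delta H-\sum_k\nabla_kH\,H^{-1}\nabla_kH\Bigr);
\]
see, for example, \cite{Lott}. The map $\tau\mapsto H$ is a homothety onto the totally geodesic submanifold $\{\det H=1\}$ of the positive matrices. So the last bracket is the image of $\Delta\tau$ under the differential of this map. The horizontal and vertical parts of the equation for $G$ in \eqref{eq:SCF} are therefore the two equations in \eqref{eq:reduced}. Finally, $\tr Z=2\jj$ gives
\begin{equation}\label{eq:area-form}
 \partial_t\dd A=(-2K+\jj)\dd A,
\end{equation}
which is the equation $\partial_t\omega=-P$.
\end{proof}

From \eqref{eq:connection} we also read off
\begin{equation}\label{eq:Rm}
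 |\Rm(G)|\leq C\bigl(|K|+|\nabla d\tau|+E\bigr).
\end{equation}

The tensor $Z$ involves no second derivatives, so DeTurck's trick turns \eqref{eq:reduced} into a strictly parabolic quasilinear system. It therefore has a solution for a short time. By uniqueness for \eqref{eq:SCF}, this solution is the SCF of the given data. From now on $[0,T)$ denotes the maximal interval for \eqref{eq:reduced}. We will see in Section~\ref{sec:main} that it is also maximal for \eqref{eq:SCF}.

\begin{lemma}\label{lem:area}
If $\Sigma$ is a sphere, then $A(t)=A(0)-8\pi t$. If $\Sigma$ is a torus, then $A(t)$ is constant.
\end{lemma}

\begin{proof}
In both cases the image of the monodromy is abelian. It is therefore conjugate in $\SL(2,\mathbb R)$ to a group of rotations or to a group of upper triangular matrices. Either kind of group preserves a primitive of the area form of $\HH$: the rotationally symmetric one in the first case, and $dx/y$ in the second. Hence $\jj\dd A$ is exact. The lemma follows from \eqref{eq:area-form} and the Gauss--Bonnet formula.
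\end{proof}

\subsection{The Bochner formula and derivative estimates}

\begin{lemma}\label{lem:bochner}
Along \eqref{eq:reduced},
\begin{equation}\label{eq:bochner}
 (\partial_t-\Delta)E=-|\nabla d\tau|^2-(E^2+\jj E+\jj^2)\leq-\tfrac34E^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:E}
 E(\cdot,t)\leq\min\Bigl\{\max_\Sigma E(\cdot,0),\ \frac4{3t}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
The target has curvature $-1$ and $\partial_tg+2\Ric(g)=Z$. The Eells--Sampson formula for an evolving domain metric therefore reads
\[
 (\partial_t-\Delta)E=-|\nabla d\tau|^2-\tfrac12\langle Z,\tau^*h\rangle-2\jj^2 .
\]
Substituting \eqref{eq:Z} gives the equality in \eqref{eq:bochner}. The inequality holds because $E^2+\jj E+\jj^2=\frac34E^2+(\jj+\frac12E)^2$. The maximum principle gives \eqref{eq:E}.
\end{proof}

Set
\[
 \Lambda(t)=\max_\Sigma\bigl(|K|+|\nabla d\tau|\bigr)(\cdot,t).
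\]
For $Q>0$, the pair $(Qg,\tau)(t_0+t/Q)$ again solves \eqref{eq:reduced}. We call it the rescaling by $Q$ at time $t_0$. It divides $E$ and $\Lambda$ by $Q$.

We will often use Landau's inequality along geodesics. For a section $\xi$ of a bundle with a metric connection over $\Sigma$, it gives
\begin{equation}\label{eq:landau}
 \sup|\nabla\xi|^2\leq C\sup|\xi|\,\sup|\nabla^2\xi|,
\end{equation}
where $C$ is an absolute constant.

\begin{lemma}\label{lem:shi}
Suppose that a solution of \eqref{eq:reduced} satisfies $\Lambda+E\leq C_0$ for $0\leq t\leq1$. Then, for every $k\geq0$,
\[
 |\nabla^kK|+|\nabla^{k+1}d\tau|\leq C(k,C_0)\qquad\text{for }\tfrac12\leq t\leq1 .
\]
If $T<\infty$, then $\Lambda$ is unbounded on $[0,T)$.
\end{lemma}

\begin{proof}
We follow Shi's method \cite{Shi}. The variation formula for the curvature gives
\begin{equation}\label{eq:K}
 (\partial_t-\Delta)K=2K^2+\tfrac12(\dv\dv Z-\Delta\tr Z)-\jj K .
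\end{equation}
Write $*$ for contractions with parallel coefficients. Since $Z=d\tau*d\tau$,
\begin{align*}
 (\partial_t-\Delta)K&=2K^2+d\tau*\nabla^2d\tau+\nabla d\tau*\nabla d\tau+K*d\tau*d\tau,\\
 (\nabla_t-\Delta)d\tau&=K*d\tau+d\tau*d\tau*d\tau .
\end{align*}
The Christoffel symbols of $g$ evolve by terms of the form $\nabla K$ and $d\tau*\nabla d\tau$.

Put $\Phi_k=|\nabla^kK|^2+|\nabla^{k+1}d\tau|^2$, and assume that $E$, $\Phi_0$ and all $\Phi_l$ with $l<k$ are bounded. Differentiate the two equations $k$ and $k+1$ times respectively. The highest derivatives $\nabla^{k+1}K$ and $\nabla^{k+2}d\tau$ occur on the right only linearly, multiplied by $d\tau$. The other terms are $O(1+\Phi_k^{1/2})$. By the Cauchy--Schwarz inequality,
\[
 (\partial_t-\Delta)\Phi_k\leq-\Phi_{k+1}+C(1+\Phi_k).
\]
Choose $0<t_1<t_2<\dots<\frac12$. The estimates follow by induction, on applying the maximum principle to $(t-t_k)\Phi_k+C'\Phi_{k-1}$ on $[t_k,1]$ with $C'$ large.

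If $T<\infty$ and $\Lambda$ is bounded, then these estimates and \eqref{eq:E} bound all derivatives of $\partial_tg$ and $\partial_t\tau$ near $T$. The solution then converges smoothly as $t\to T$ and can be continued, which is a contradiction.
\end{proof}

\subsection{Limits of surfaces}

Recall that a surface is \emph{$\kappa$-noncollapsed at scale $r$} if every ball of radius $r$ on which $|K|\leq r^{-2}$ has area at least $\kappa r^2$. The first of the following two results is due to Hamilton and Perelman, see \cite[\S11.3]{Perelman} and \cite{KL}. The second is the two-dimensional case of the theory of collapse with bounded curvature \cite{CFG}.

\begin{theorem}\label{thm:kappa}
A complete non-flat ancient Ricci flow on an oriented surface, with bounded curvature and $\kappa$-noncollapsed at all scales, is a shrinking round sphere.
\end{theorem}

\begin{theorem}\label{thm:collapse}
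Let $(S_i,g_i,p_i)$ be closed oriented pointed surfaces, with uniform bounds on the curvature and on each of its covariant derivatives. Suppose that $\inj(p_i)\to0$. After passing to a subsequence, there are $r_i\to\infty$ and open sets $U_i\supset B(p_i,r_i)$ whose universal covers, based at lifts of $p_i$, converge smoothly to a complete surface with a nowhere vanishing Killing field.
\end{theorem}

\section{The entropy functionals}\label{sec:entropy}

By the proof of Proposition~\ref{prop:reduction}, the scalar curvature of $G$ is $2K-E$. We use Perelman's functionals with this scalar curvature, as is done for the coupled Ricci flow in \cite{List,Lott,Muller}.

\begin{definition}
For $f\in C^\infty(\Sigma)$ and $s>0$, set
\begin{align*}
 \cF(g,\tau,f)&=\int_\Sigma(2K-E+|\nabla f|^2)\dd m,
 &\dd m&=e^{-f}\dd A,\\
 \cW(g,\tau,f,s)&=\int_\Sigma\bigl[s(2K-E+|\nabla f|^2)+f-2\bigr]\dd m,
 &\dd m&=(4\pi s)^{-1}e^{-f}\dd A.
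\end{align*}
In each case $\dd m$ is required to be a probability measure. We denote by $\cF_0$ and $\cW_0$ the same expressions without the term $E$. These are Perelman's functionals of $(\Sigma,g)$.
\end{definition}

\subsection{Monotonicity of $\cF$ and $\cW$}

Let $\dd m=u\dd A$ solve the conjugate heat equation
\begin{equation}\label{eq:conjugate}
 \partial_t(u\dd A)=-(\Delta u)\dd A.
\end{equation}
This linear equation can be solved backwards from any positive final value. It preserves positivity and total mass.

\begin{theorem}\label{thm:monotone}
Along \eqref{eq:reduced} and \eqref{eq:conjugate}, with $ds/dt=-1$,
\begin{equation}\label{eq:monotone}
 \frac{d\cF}{dt}\geq\frac16\cF^2,\qquad \frac{d\cW}{dt}\geq0.
\end{equation}
\end{theorem}

\begin{proof}
Put $S=Kg+\nabla^2f$. For a variation $v$ of $g$ with $\dd m$ fixed, Perelman's formula \cite[\S1.1]{Perelman} is $\delta\cF_0=-\int\langle v,S\rangle\dd m$. Pull the solution back by the diffeomorphisms generated by $-\nabla f$. Then $\dd m$ is constant in time and $v=-2S+Z$. Hence
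\begin{equation}\label{eq:F0}
 \frac{d\cF_0}{dt}=\int_\Sigma\bigl(2|S|^2-\langle Z,S\rangle\bigr)\dd m .
\end{equation}
By \eqref{eq:conjugate} and Lemma~\ref{lem:bochner},
\begin{equation}\label{eq:Eint}
 \frac d{dt}\int_\Sigma E\dd m=\int_\Sigma(\partial_t-\Delta)E\dd m
 \leq-\frac34\int_\Sigma E^2\dd m .
\end{equation}
By \eqref{eq:Z}, every symmetric tensor $S'$ satisfies
\begin{equation}\label{eq:young}
 \langle Z,S'\rangle\leq|S'|^2+\tfrac14|Z|^2=|S'|^2+\tfrac12E^2 .
\end{equation}
These three relations give
\[
 \frac{d\cF}{dt}\geq\int_\Sigma\bigl(|S|^2+\tfrac14E^2\bigr)\dd m .
\]
Integration by parts shows that $\cF=\int(\tr S-E)\dd m$. Since
\[
 (\tr S-E)^2\leq(\sqrt2|S|+E)^2\leq6\bigl(|S|^2+\tfrac14E^2\bigr),
\]
the first inequality in \eqref{eq:monotone} follows.

For $\cW$ we have $f=-\log u-\log(4\pi s)$. Equations \eqref{eq:area-form} and \eqref{eq:conjugate} give
\[
 \frac d{dt}\int_\Sigma f\dd m=\int_\Sigma\Bigl(-\tr S+\frac12\tr Z+\frac1s\Bigr)\dd m .
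\]
Put $S'=S-g/2s$. Combining the last identity with \eqref{eq:F0}, we find
\[
 \frac{d\cW_0}{dt}=s\int_\Sigma\bigl(2|S'|^2-\langle Z,S'\rangle\bigr)\dd m .
\]
Since $\cW=\cW_0-s\int E\dd m$, inequalities \eqref{eq:Eint} and \eqref{eq:young} yield
\[
 \frac{d\cW}{dt}\geq\int_\Sigma\Bigl(s|S'|^2+\frac s4E^2+E\Bigr)\dd m\geq0. \qedhere
\]
\end{proof}

\subsection{Non-collapsing and a weak curvature estimate}

\begin{corollary}\label{cor:noncollapse}
If $T<\infty$, there is $\kappa>0$ such that every $g(t)$ with $t<T$ is $\kappa$-noncollapsed at all scales $r\leq1$.
\end{corollary}

\begin{proof}
Let $\mu(g,s)=\inf_f\cW_0(g,f,s)$. Since $E\geq0$, the monotonicity of $\cW$ gives
\[
 \mu(g(t),r^2)\geq\mu(g(0),t+r^2)-(T+1)\max_\Sigma E(\cdot,0).
\]
By the logarithmic Sobolev inequality for $g(0)$, the right-hand side is bounded below for $t<T$ and $0<r\leq1$.

Suppose that $|K|\leq r^{-2}$ on a ball $B$ of radius $r$. As in \cite[\S4]{Perelman}, a test function supported in $B$ and the Bishop--Gromov inequality give
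\[
 \mu(g(t),r^2)\leq\log\bigl(r^{-2}\operatorname{Area}(B)\bigr)+C .
\]
The two bounds prove the corollary.
\end{proof}

\begin{corollary}\label{cor:weak}
Suppose that $\Sigma$ is a torus, of area $A$. For all $0<t<T$ and $\chi\in C^\infty(\Sigma)$,
\begin{equation}\label{eq:weak}
 \Bigl|\int_\Sigma\chi K\dd A\Bigr|
 \leq\Bigl(\frac{6A}t\int_\Sigma|\nabla\chi|^2\dd A\Bigr)^{1/2}+\frac{6A}t\sup|\chi| .
\end{equation}
\end{corollary}

\begin{proof}
Integrating $d\cF/dt\geq\cF^2/6$ over $[0,t]$ shows that $\cF\geq-6/t$ at time $t$, for every admissible $f$. Since $\cF_0\geq\cF$, the lowest eigenvalue $\lambda$ of $-4\Delta+2K$ satisfies $\lambda\geq-6/t$. Write a positive eigenfunction as $e^{-f/2}$. Then
\[
 2K=\lambda-2\Delta f+|\nabla f|^2 .
\]
The Gauss--Bonnet formula gives $\int|\nabla f|^2\dd A=-\lambda A\leq6A/t$. Multiplying the displayed equation by $\chi$ and integrating by parts, we obtain \eqref{eq:weak}.
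\end{proof}

Both integrals in \eqref{eq:weak} are unchanged when $g$ is multiplied by a constant. The estimate can therefore be used at any scale.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by identifying the singularity model.

\begin{proposition}\label{prop:blowup}
Suppose that $T<\infty$. Let $t_i\to T$ satisfy $\Lambda(t_i)=\max_{[0,t_i]}\Lambda\to\infty$. Then a subsequence of $(\Sigma,\Lambda(t_i)g(t_i))$ converges smoothly to the unit round sphere.
\end{proposition}

\begin{proof}
Choose points $p_i$ at which $\Lambda(t_i)$ is attained, and rescale by $\Lambda(t_i)$ at time $t_i$. The rescaled solutions $(g_i,\tau_i)$ are defined on intervals $[-L_i,0]$ with $L_i\to\infty$. They satisfy $\Lambda\leq1$, and $E\to0$ uniformly by \eqref{eq:E}.

By Lemma~\ref{lem:shi}, all derivatives of the curvature and of $d\tau_i$ are uniformly bounded on $[-L_i+1,0]$. By \eqref{eq:landau}, all derivatives of $d\tau_i$ tend to zero there, and hence so do those of $Z$. In particular, $|K(p_i,0)|\to1$.

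Corollary~\ref{cor:noncollapse} and the curvature bound give a uniform lower bound for the injectivity radius of $g_i(0)$. The proof of Hamilton's compactness theorem \cite{Hamilton} needs only this bound and bounds on the derivatives of the curvature and of $\partial_tg_i$. So a subsequence of $(\Sigma,g_i,p_i)$ converges smoothly to a complete ancient solution on an oriented surface.

Since $Z\to0$, the limit is a Ricci flow. It has bounded curvature, is $\kappa$-noncollapsed at all scales, and has $|K|=1$ at the base point at time $0$. The proposition follows from Theorem~\ref{thm:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:tensors} we have $|DJ|^2\leq8E$, so \eqref{eq:DJ} follows from \eqref{eq:E}.

Suppose that $T<\infty$. By Lemma~\ref{lem:shi}, there are times $t_i$ as in Proposition~\ref{prop:blowup}. The limit there is compact, so $\Sigma$ is a sphere and
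\begin{equation}\label{eq:LambdaA}
 \Lambda(t_i)A(t_i)\longrightarrow4\pi
\end{equation}
for every such sequence. Thus $T=\infty$ when $\Sigma$ has positive genus. In that case $T^*=\infty$ as well, which proves i).

Now let $\Sigma=S^2$. By Lemma~\ref{lem:area}, $T$ is finite. By \eqref{eq:LambdaA}, $A(t_i)\to0$, and so $T=A(0)/8\pi$. Since $\int_M\omega_t^2=2A(t)$, the class $[\omega_0]-T[P]$ has square zero and contains no symplectic form. Hence $[0,T)$ is maximal for \eqref{eq:SCF}, and $T=T^*$.

It remains to prove the convergence in ii). Given $t<T$, let $t'\leq t$ be a time at which $\Lambda$ attains its maximum over $[0,t]$. Since $A$ is decreasing, \eqref{eq:LambdaA} gives
\[
 8\pi(T-t)\Lambda(t)=A(t)\Lambda(t)\leq A(t')\Lambda(t')\leq C .
\]
Take any sequence $t_i\to T$ and rescale by $(T-t_i)^{-1}$ at time $t_i$. As in Proposition~\ref{prop:blowup}, a subsequence converges to an ancient Ricci flow with bounded curvature that is $\kappa$-noncollapsed at all scales. At time $0$ the rescaled surfaces have area $8\pi$, so non-collapsing bounds their diameters. The limit is therefore diffeomorphic to $S^2$, and it is round by Theorem~\ref{thm:kappa}.

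In particular $\diam(\Sigma,g(t))\to0$, and $\diam\tau(\Sigma,t)\to0$ by \eqref{eq:E}. For each $o\in\HH$, the function $d^2(\tau,o)$ is a subsolution of the heat equation. Hence a closed ball that contains $\tau(\Sigma,t)$ also contains all later images. It follows that $\tau(t)$ converges uniformly to a point.
\end{proof}

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}

Throughout this section $\Sigma$ is a torus. The solution exists for all time by Theorem~\ref{thm:main}, and its area $A$ is constant. Constants may depend on the initial data but not on $t$.

\begin{proposition}\label{prop:typeIII}
We have $\Lambda(t)\leq C/t$ for all $t>0$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $t_i\to\infty$ such that
\[
 L_i:=t_i\Lambda(t_i)=\max_{[0,t_i]}t\Lambda(t)\longrightarrow\infty.
\]
Choose points $p_i$ at which $\Lambda(t_i)$ is attained, and rescale by $\Lambda(t_i)$ at time $t_i$. On $[-L_i/2,0]$ the rescaled solutions satisfy $\Lambda\leq2$, and $E\leq8/(3L_i)$ by \eqref{eq:E}.

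By Lemma~\ref{lem:shi} and \eqref{eq:landau}, on $[-L_i/2+1,0]$ all derivatives of $K$ are bounded and all derivatives of $d\tau$ tend to zero. Equation \eqref{eq:K} then gives
\[
 (\partial_t-\Delta)K\geq2K^2-\varepsilon_i,\qquad\varepsilon_i\to0 .
\]
By the maximum principle, at time $0$,
\begin{equation}\label{eq:Klower}
 K\geq-\sqrt{\varepsilon_i/2}-\frac1{L_i-2}\longrightarrow0 .
\end{equation}
Since $|K(p_i)|\to1$, we conclude that $K(p_i)\to1$. After passing to a subsequence, there are two cases for the rescaled metrics at time $0$.

Suppose first that $\inj(p_i)$ is bounded below. Since $|\nabla K|$ is bounded, there is a fixed $r>0$ such that $r<\inj(p_i)$ and $K\geq\frac12$ on $B(p_i,r)$. Let $0\leq\chi_i\leq1$ be supported in this ball and equal to $1$ on $B(p_i,r/2)$, with $|\nabla\chi_i|\leq C$. Then
\[
 \int_\Sigma\chi_iK\dd A\geq c>0,\qquad\int_\Sigma|\nabla\chi_i|^2\dd A\leq C.
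\]
The same bounds hold for $g(t_i)$ by scale invariance. Since $t_i\to\infty$, they contradict \eqref{eq:weak}.

Suppose next that $\inj(p_i)\to0$. Theorem~\ref{thm:collapse} gives a complete limit surface with a nowhere vanishing Killing field $X$. Its curvature is non-negative by \eqref{eq:Klower}, and equals $1$ at the base point. Consider the geodesic through the base point that is orthogonal to $X$. Along it, $X$ is a normal Jacobi field, so $|X|''=-K|X|\leq0$. A positive concave function on $\mathbb R$ is constant. Hence $K=0$ along this geodesic, which is again a contradiction.
\end{proof}

Part i) of Theorem~\ref{thm:torus} follows from Proposition~\ref{prop:typeIII}, \eqref{eq:E} and \eqref{eq:Rm}.

For part ii) we pass to a finite cover of $\Sigma$, so that $\tau$ is a map $\Sigma\to\HH$. Write $\tau=(\tau_0,\tau_1,\tau_2)$ in the hyperboloid model. Then $(\partial_t-\Delta)\tau_a=-2E\tau_a$. The Klein coordinates $w=(\tau_1/\tau_0,\tau_2/\tau_0)$ therefore satisfy
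\begin{equation}\label{eq:klein}
 (\partial_t-\Delta)w=2\langle\nabla\log\tau_0,\nabla w\rangle,
 \qquad|\nabla\log\tau_0|\leq|d\tau|\leq Ct^{-1/2}.
\end{equation}
By the maximum principle, $w$ stays in the convex hull of its initial image, which is a compact subset of the unit disc. Hence
\begin{equation}\label{eq:w}
 C^{-1}|d\tau(\xi)|\leq|dw(\xi)|\leq C|d\tau(\xi)|\quad(\xi\in T\Sigma),\qquad
 |\nabla^2w|\leq C(\Lambda+E)\leq\frac Ct .
\end{equation}

To get decay from \eqref{eq:klein}, we need to bound the diameter of $\Sigma$. The constant $\frac43$ in \eqref{eq:E} is too large for this purpose, and the next lemma improves it.

\begin{lemma}\label{lem:diam}
There is $t_0>0$ such that, for $t\geq t_0$,
\begin{equation}\label{eq:Esharp}
 E\leq t^{-1}+Ct^{-3/2}
\end{equation}
and
\begin{equation}\label{eq:diam}
 \diam^2(\Sigma,g(t))\leq C\exp\Bigl(\int_{t_0}^t\max_\Sigma E(\cdot,s)\dd s\Bigr).
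\end{equation}
\end{lemma}

\begin{proof}
Since $|K|\leq C/t$ and the area is constant, the injectivity radius at every point is at most $C$ for large $t$. The conjugate radius is at least $c\sqrt t$. So each $p\in\Sigma$ is the base point of a simple geodesic loop $\gamma_p$ of length $2\inj(p)\leq C$, which we parametrize by arc length. This loop is not contractible. Otherwise it would bound a disc of total curvature at least $\pi$, whereas $\int_\Sigma|K|\dd A\leq C/t$.

By Rolle's theorem, the derivative of each component of $w\circ\gamma_p$ vanishes somewhere. Thus \eqref{eq:w} gives $|d\tau(\gamma_p'(0))|\leq C/t$. The larger singular value of $d\tau$ is at most $Ct^{-1/2}$, and so $|\jj|\leq Ct^{-3/2}$. By \eqref{eq:bochner} and \eqref{eq:E},
\[
 (\partial_t-\Delta)E\leq-E^2+Ct^{-5/2}.
\]
For large $C'$, the function $t^{-1}+C't^{-3/2}$ is a supersolution of this inequality and exceeds $E$ at $t_0$. This proves \eqref{eq:Esharp}.

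Let $\sigma(t)>0$ be the infimum of $\int|\xi|^2\dd A$ over all closed one-forms $\xi$ that represent a non-zero integral class. For a fixed $\xi$,
\[
 \frac d{dt}\int_\Sigma|\xi|^2\dd A=-\int_\Sigma Z^\circ(\xi,\xi)\dd A
 \geq-\max_\Sigma E\int_\Sigma|\xi|^2\dd A .
\]
Therefore
\begin{equation}\label{eq:sigma}
 \sigma(t)\geq\sigma(t_0)\exp\Bigl(-\int_{t_0}^t\max_\Sigma E(\cdot,s)\dd s\Bigr).
\end{equation}

Suppose that $\gamma_p$ and $\gamma_q$ are at distance $\delta>0$. They are disjoint essential simple loops, so they cut $\Sigma$ into two annuli. Define a Lipschitz map $\Sigma\to\mathbb R/\mathbb Z$ by $\min\{d(\cdot,\gamma_p)/\delta,1\}$ on one annulus and by $0$ on the other. This map is not null-homotopic, and its Dirichlet integral is at most $A/\delta^2$. Hence $\delta^2\leq A/\sigma(t)$. Since the loops have bounded length, $d(p,q)\leq\sqrt{A/\sigma(t)}+C$ for all $p$ and $q$. Together with \eqref{eq:sigma}, this proves \eqref{eq:diam}.
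\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:torus}]
Lemma~\ref{lem:diam} gives $\diam(\Sigma,g(t))\leq C\sqrt t$ for $t\geq t_0$. Rescale the solution on $[t,2t]$ by $1/t$. By Proposition~\ref{prop:typeIII} and Lemma~\ref{lem:shi}, the rescaled metrics are uniformly equivalent, with bounded diameter and bounded derivatives of curvature. The drift in \eqref{eq:klein} is bounded as well.

Pull \eqref{eq:klein} back by exponential maps to Euclidean balls of a fixed radius. It becomes uniformly parabolic with bounded coefficients. The parabolic Harnack inequality, applied along a bounded number of such balls, gives a constant $\vartheta<1$ with
\[
 \osc_\Sigma w_a(\cdot,2t)\leq\vartheta\,\osc_\Sigma w_a(\cdot,t),\qquad a=1,2,\quad t\geq t_0 .
\]
Hence $\osc w_a\leq Ct^{-\varepsilon}$ for some $\varepsilon>0$. By \eqref{eq:landau} and \eqref{eq:w}, we obtain $E\leq Ct^{-1-\varepsilon}$.

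This bound is integrable in time, so \eqref{eq:diam} now shows that the diameter is bounded. We can therefore repeat the Harnack argument on the intervals $[t,t+1]$, without rescaling. It follows that $\osc w_a\leq Ce^{-ct}$. By Lemma~\ref{lem:shi} and \eqref{eq:landau}, the tensors $d\tau$ and $Z$ decay exponentially, together with all their derivatives.

The bounds on area, diameter and curvature give positive lower bounds for the injectivity radius and for the first non-zero eigenvalue of $-\Delta$. Since $\int K\dd A=0$ and $|K|\leq C/t$, equations \eqref{eq:area-form} and \eqref{eq:K} give, for large $t$,
\[
 \frac d{dt}\int_\Sigma K^2\dd A
 \leq-2\int_\Sigma|\nabla K|^2\dd A+2\int_\Sigma K^3\dd A+Ce^{-ct}
 \leq-c\int_\Sigma K^2\dd A+Ce^{-ct}.
\]
Thus $K$ decays exponentially in $L^2$, and by interpolation in every $C^k$-norm.

We have shown that $\partial_tg$ and $\partial_t\tau$ decay exponentially with all their derivatives. Hence $g(t)$ converges to a flat metric and $\tau(t)$ to a constant, exponentially in every $C^k$-norm. By \eqref{eq:normal}, $(\omega_t,J_t)$ converges in the same sense. The limit is flat by \eqref{eq:Rm} and K\"ahler by \eqref{eq:tensors}. The convergence descends from the finite cover to $M$.
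\end{proof}

\begin{remark}
The rate $1/t$ in \eqref{eq:DJ} and in Theorem~\ref{thm:torus} i) is optimal, and the hypothesis in Theorem~\ref{thm:torus} ii) cannot be dropped. In coordinates $(a,b)$ on the plane, the pair
\[
 g(t)=(1+2t)\,da^2+(1+2t)^{-1}db^2,\qquad\tau=\sqrt{-1}\,e^{2a}
\]
solves \eqref{eq:reduced}. After composing $\tau$ with a suitable isometry of $\HH$, it descends to a bundle over a torus with hyperbolic monodromy. For this locally homogeneous solution, $|DJ|^2=8/(1+2t)$ and the scalar curvature is $-2/(1+2t)$.
\end{remark}

\end{document}
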